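\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\begin{document}
\title{Global solvability of the three-dimensional chemotaxis-Navier-Stokes system without structural hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the system
\[
\left\{\begin{array}{l}
n_t+u\cdot\na n=\Delta n-\na\cdot(nS(x,n,c)\na c),\\
c_t+u\cdot\na c=\Delta c-nf(c),\\
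u_t+(u\cdot\na)u=\Delta u+\na P+n\na\Phi,\qquad \na\cdot u=0,
\end{array}\right.\eqno(\star)
\]
in a smoothly bounded domain $\Om\subset\R^3$. For linear diffusion and large data, the known existence theory requires a scalar sensitivity which is tied to $f$ in such a way that an entropy inequality holds.

We show that no such structure is needed. For every bounded continuous matrix-valued $S$, every $f\in C^1$ with $f(0)=0$ and $f>0$ on $(0,\infty)$, and all data in $L^1\times L^\infty\times L^2_\sigma$, there is a global mass-preserving generalized solution whose velocity satisfies the energy inequality. It becomes bounded after a finite time and tends to the homogeneous equilibrium.

The main step is a bound for the work of the buoyancy force. It replaces the entropy by a Whitney decomposition of the region of low oxygen concentration.

\medskip\noindent{\bf Key words:} chemotaxis, Navier-Stokes, rotational flux, global existence\\
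{\bf AMS Classification:} 35Q92 (primary); 35A01, 35B45, 35Q30 (secondary)
\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
n_t+u\cdot\na n=\Delta n-\na\cdot(nS(x,n,c)\na c), & x\in\Om,\ t>0,\\
c_t+u\cdot\na c=\Delta c-nf(c), & x\in\Om,\ t>0,\\
u_t+(u\cdot\na)u=\Delta u+\na P+n\na\Phi,\quad\na\cdot u=0, & x\in\Om,\ t>0,\\
(\na n-nS\na c)\cdot\nu=\na c\cdot\nu=0,\quad u=0, & x\in\partial\Om,\ t>0,\\
(n,c,u)(\cdot,0)=(n_0,c_0,u_0), & x\in\Om.
\end{array}\right.
\end{equation}
It describes bacteria of density $n$ which consume oxygen of concentration $c$, respond to its gradient, and set the ambient liquid in motion by their weight \cite{Tu}. Near surfaces the response has rotational components, so that $S$ is in general a matrix \cite{XO}.

\medskip\noindent{\bf The entropy structure.}\quad
In three dimensions, global weak solutions were constructed by Winkler \cite{W16} for convex $\Om$ and $S=\chi(c)I$. His hypotheses require $f/\chi$ to be increasing and concave, and impose a further sign condition on $\chi f$. They yield an inequality for
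\[
\io n\ln n+\frac12\io\frac{\chi(c)}{f(c)}|\na c|^2+\kappa\io|u|^2 .
\]
The eventual smoothness of these solutions \cite{W17} has the same origin. So do the recent regularity theorems of Shi, Wang and Yang for $S=I$ and $f(c)=c$, which treat Stokes coupling in $\R^3$ \cite{SWY1} and the fluid-free system in bounded domains \cite{SWY2}. The hypotheses of \cite{W16} already fail for the receptor law $\chi(c)=(1+c)^{-2}$ with $f(c)=c$, and no substitute for the functional is known for general matrices $S$.

\medskip\noindent{\bf Results for general sensitivities.}\quad
Without fluid, generalized solutions exist for all bounded $S$ \cite{W15}. In planar domains, mass-preserving generalized solutions are known for Stokes \cite{W18} and Navier-Stokes coupling \cite{H1}; see also \cite{H2}. For three-dimensional Navier-Stokes coupling, the results we are aware of need additional assumptions, such as small data \cite{CL} or nonlinear diffusion \cite{Z}. The survey \cite{LW} lists even mass conservation in the fluid-free system as unclear beyond two dimensions.

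The fluid poses a specific obstacle. The usual energy estimate for $u$ needs $n\in L^2_tL^{6/5}_x$. In \cite{W16} this comes from the entropy. For general $S$, the only evident bound is in $L^\infty_tL^1_x$, and for large forces of this class the energy method gives no bound on $u$.

\medskip\noindent{\bf Main results.}\quad
Let $\Om\subset\R^3$ be a bounded domain with smooth boundary, not necessarily convex. We assume that
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
S\in C^0(\bar\Om\times[0,\infty)^2;\R^{3\times3})\mbox{ is bounded on }\bar\Om\times[0,\infty)\times[0,s]\mbox{ for each }s>0,\\
f\in C^1([0,\infty)),\quad f(0)=0,\quad f>0\mbox{ on }(0,\infty),\qquad\Phi\in W^{1,\infty}(\Om),
\end{array}\right.
\end{equation}
and that
\begin{equation}\label{init}
0\le n_0\in L^1(\Om),\quad M:=\io n_0>0,\qquad0\le c_0\in L^\infty(\Om),\qquad u_0\in L^2_\sigma(\Om).
\end{equation}

\begin{theo}\label{T1}
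Assume \eqref{hyp} and \eqref{init}. Then \eqref{0} has a global generalized solution in the sense of Definition \ref{def}. There is $p>1$ such that
\[
\sup_{t\ge0}\Big\{\io|u(\cdot,t)|^2+\int_t^{t+1}\!\!\io\big(|\na u|^2+n^p+n|u|\big)\Big\}<\infty .
\]
Moreover, for $t_0=0$ and a.e.\ $t_0>0$, and for all $t>t_0$,
\begin{equation}\label{energy}
\frac12\io|u(\cdot,t)|^2+\int_{t_0}^t\io|\na u|^2\le\frac12\io|u(\cdot,t_0)|^2+\int_{t_0}^t\io nu\cdot\na\Phi .
\end{equation}
\end{theo}

\begin{theo}\label{T2}
For this solution there is $T_*>0$ such that on $\Om\times(T_*,\infty)$ the functions $n$ and $u$ are bounded, $\na n$ is square integrable, and the first equation of \eqref{0} holds in the ordinary weak sense. With $\bar n:=M/|\Om|$,
\[
\|n(\cdot,t)-\bar n\|_{L^2(\Om)}+\|c(\cdot,t)\|_{L^\infty(\Om)}+\|u(\cdot,t)\|_{L^2(\Om)}\to0
\]
as $t\to\infty$ outside a null set of times.
\end{theo}

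\noindent{\bf Remark.}\quad
The equations for $c$ and $u$, and the inequality \eqref{energy}, hold in the same sense as in \cite{W16}. Before the time $T_*$, the equation for $n$ holds in the weaker sense customary for matrix-valued $S$. We do not prove that $nS\na c$ is integrable during this period, and we do not address uniqueness or the absence of singularities.

\medskip
The proof rests on an estimate for $\iint n|u|$. Where $c$ is not small, $n$ is dominated by the consumption $\mu:=nf(c)$. This function lies in $L^p$ for some $p>1$, and its integral over a parabolic cube of size $r$ is $O(r^3)$ unless the fluid is strongly agitated at that scale. Where $c$ is small, taxis is weak and $n$ spreads much as under pure diffusion. We cover this region by cubes and distinguish three cases.
\begin{itemize}
\item Oxygen reappears soon after the cube. Then the mass in the cube is paid for by $\mu$.
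\item Oxygen does not reappear. Then the mass is passed on to a much larger cube, with a geometric gain.
\item The fluid is agitated. Such cubes are rare, and they cost only a small multiple of $\iint|\na u|^2$.
\end{itemize}
Separate treatment of small and non-small signal values also occurs in \cite{SWY1}, at blow-up points and together with the entropy. The use of the dissipation in the third case is akin to the $L^1_tL^\infty_x$ estimate of \cite{FGT}.

Section \ref{s2} introduces the solution concept and the approximation. Section \ref{s3} contains the estimates, the central one being Lemma \ref{work}. Both theorems are proved in Section \ref{s4}.

\section{Preliminaries}\label{s2}

\subsection{A generalized solution concept}

Following \cite{W15,W18}, we combine a supersolution property with conservation of mass. We call $\Theta\in C^2([0,\infty))$ \emph{admissible} if it is concave and nondecreasing and if $(1+s)\Theta'(s)$ and $(1+s)^2\Theta''(s)$ are bounded. An example is $\ln(1+s)$.

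\begin{defi}\label{def}
Let $n\ge0$ and $c\ge0$ be such that $\io n(\cdot,t)=M$ for a.e.\ $t>0$, that $c$ is bounded, and that $\ln(1+n)$ and $c$ belong to $L^2_{loc}([0,\infty);W^{1,2}(\Om))$. Let $u\in L^2_{loc}([0,\infty);W^{1,2}_{0,\sigma}(\Om))$ be weakly continuous with values in $L^2_\sigma(\Om)$. Put $\na n:=(1+n)\na\ln(1+n)$ and $\mathcal J:=\na n-nS(x,n,c)\na c$.

We call $(n,c,u)$ a \emph{global generalized solution} of \eqref{0} if
\begin{align}
-\iint\Theta(n)\phi_t-\io\Theta(n_0)\phi(\cdot,0)&\ge-\iint\mathcal J\cdot\big(\Theta''(n)\phi\na n+\Theta'(n)\na\phi\big)+\iint\Theta(n)u\cdot\na\phi,\label{w1}\\
-\iint c\phi_t-\io c_0\phi(\cdot,0)&=-\iint\na c\cdot\na\phi-\iint nf(c)\phi+\iint cu\cdot\na\phi,\label{w2}\\
-\iint u\cdot\psi_t-\io u_0\cdot\psi(\cdot,0)&=\iint(u\otimes u-\na u):\na\psi+\iint n\na\Phi\cdot\psi\label{w3}
\end{align}
for all admissible $\Theta$, all nonnegative $\phi\in C_0^\infty(\bar\Om\times[0,\infty))$, and all solenoidal $\psi\in C_0^\infty(\Om\times[0,\infty);\R^3)$.
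\end{defi}

If the solution and $S$ are smooth, \eqref{w1} says that $n_t+u\cdot\na n\ge\na\cdot\mathcal J$ in $\Om$ and $\mathcal J\cdot\nu\ge0$ on $\partial\Om$. Conservation of mass then forces equality in both, so the solution is classical.

\subsection{Regularized problems}

Let $c_\infty:=1+\|c_0\|_{L^\infty(\Om)}$, and let $K$ bound $|S|$ for $c\le c_\infty$. For $\eps\in(0,1)$ we choose the following approximations, with limits taken as $\eps\searrow0$.
\begin{itemize}
\item $S_\eps$ is smooth, satisfies $|S_\eps|\le K$, and vanishes near $\partial\Om$ and for $n\ge1/\eps$. It converges to $S$ locally uniformly in $\Om\times[0,\infty)\times[0,c_\infty]$.
\item $\Phi_\eps$ is smooth, and $\na\Phi_\eps\to\na\Phi$ boundedly a.e.
\item $n_{0\eps}>0$ and $c_{0\eps}\in[0,c_\infty]$ are smooth and constant near $\partial\Om$, with $\io n_{0\eps}=M$, and $u_{0\eps}\in C^\infty_{0,\sigma}(\Om)$. These data converge to $(n_0,c_0,u_0)$ in $L^1\times L^2\times L^2$.
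\end{itemize}
Let $A$ be the Stokes operator and $Y_\eps:=(1+\eps A)^{-1}$. We consider \eqref{0} with these coefficients and data, and with $(Y_\eps u\cdot\na)u$ in place of $(u\cdot\na)u$.

\begin{lem}\label{approx}
Each regularized problem has a global classical solution $(n_\eps,c_\eps,u_\eps)$. It satisfies $n_\eps>0$, $\io n_\eps=M$, $0\le c_\eps\le c_\infty$ and
\begin{equation}\label{eid}
\frac12\frac d{dt}\io|u_\eps|^2+\io|\na u_\eps|^2=\io n_\eps u_\eps\cdot\na\Phi_\eps .
\end{equation}
\end{lem}

\begin{proof}
Local existence and the listed properties are standard, see \cite[Lemmas 2.2, 2.3 and 3.5]{W16}. Since $S_\eps=0$ for $n\ge1/\eps$, comparison gives $n_\eps\le\max\{1/\eps,\|n_{0\eps}\|_\infty\}$. Thus \eqref{eid} bounds $u_\eps$ in $L^2$, and hence $Y_\eps u_\eps$ in $L^\infty$, on finite time intervals. The semigroup estimates of \cite[Lemma 3.9]{W16} then bound $A^{4/5}u_\eps$ in $L^2$ and $\na c_\eps$ in $L^4$, so the solution is global.
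\end{proof}

\section{A priori estimates}\label{s3}

Fix $\eps$ and $t_0\ge0$. For $t\in[0,1]$, let $(n,c,u)$ be the regularized solution at time $t_0+t$, and let $b:=S_\eps\na c$. For $t>1$ we set $u=b=0$ and continue $n$ and $c$ by solving
\begin{equation}\label{lin}
n_t+u\cdot\na n=\na\cdot(\na n-nb),\qquad c_t+u\cdot\na c=\Delta c-\mu,\qquad\mu:=nf(c),
\end{equation}
under no-flux conditions. Thus \eqref{lin} holds on $\Om\times(0,\infty)$, with $|b|\le K|\na c|$ and $\io n=M$. The fluid equation is not used before Section \ref{s35}. We write
\[
D(t):=\|\na u(\cdot,t)\|_{L^2(\Om)}\quad(D(t):=0\mbox{ for }t<0),\qquad\cD:=\|D\|_{L^2(\R)},\qquad q:=\tfrac{11}6 .
\]
Constants $C$ depend only on $\Om,f,K,M$ and $c_\infty$, unless further dependence is indicated.

\subsection{Two functionals for the chemotaxis subsystem}

The two lemmas of this subsection apply equally to the unmodified regularized solutions. The first uses a concave power of $n$, an idea known from systems with logarithmic sensitivity \cite{LW17}.

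\begin{lem}\label{glob}
There are $\theta\in(0,\frac14)$ and $C>0$ such that, with $p:=1+\theta$,
\[
\int_0^\infty\io\Big\{\frac{|\na n|^2}{(1+n)^2}+|\na c|^2+\mu+\mu^p\Big\}\le C .
\]
\end{lem}

\begin{proof}
Let $N:=1+n$ and $\Psi(s):=1+c_\infty+c_\infty^2-s-s^2$. On $[0,c_\infty]$ we have $\Psi\ge1$, $-\Psi'\ge1$ and $-\Psi''=2$. Since the transport terms integrate to zero,
\begin{align*}
\frac d{dt}\io N^\theta\Psi(c)={}&\theta(1-\theta)\io N^{\theta-2}\Psi\,(\na n-nb)\cdot\na n-2\theta\io N^{\theta-1}\Psi'\na n\cdot\na c\\
&+\theta\io N^{\theta-1}n\Psi'b\cdot\na c-\io N^\theta\Psi''|\na c|^2-\io N^\theta\Psi'\mu\\
\ge{}&\frac\theta2\io N^{\theta-2}|\na n|^2+(2-C\theta)\io N^\theta|\na c|^2+\io N^\theta\mu
\end{align*}
by Young's inequality, with $C$ independent of $\theta\in(0,\frac14)$. Choose $\theta$ with $C\theta\le1$ and integrate. The claim follows since $\io N^\theta\Psi\le C(M+|\Om|)$ and $\mu^p\le CN^\theta\mu$.
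\end{proof}

We shall also follow parts of the population. Given a ball $B$ and $s\ge0$, a \emph{killed solution} is the weak solution $w$, for $t>s$, of the first equation in \eqref{lin} on $\Om\cap B$ with the same $u$ and $b$. It has zero flux through $\partial\Om$, vanishes on $\Om\cap\partial B$, and has initial value between $0$ and $n(\cdot,s)$. We extend it by zero. As $u$ and $b$ are bounded, comparison gives $0\le w\le n$, and $\io w$ is nonincreasing.

The next lemma is a local form of the small-signal functional of \cite{Tao}.

\begin{lem}\label{small}
There is $\delta\in(0,1)$ such that the following holds with $\Psi_0(s):=1+s^2/\delta$ and $\sigma\in\{\frac54,2\}$. Let either $w=n$ and $\zeta=\zeta(x)\ge0$ be Lipschitz, or let $w$ be a killed solution and $\zeta\equiv1$. At times at which $c\le\delta$ on the support of $w\zeta$,
\begin{equation}\label{sm}
\frac d{dt}\io w^\sigma\Psi_0(c)\zeta^4+\frac1C\io\big(w^{\sigma-2}|\na w|^2+w^\sigma|\na c|^2\big)\zeta^4\le C\io w^\sigma\big(\zeta^2|\na\zeta|^2+\zeta^3|u||\na\zeta|\big).
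\end{equation}
\end{lem}

\begin{proof}
On $[0,\delta]$ we have $1\le\Psi_0\le2$, $0\le\Psi_0'\le2$ and $\Psi_0''=2/\delta$. Compute as in Lemma \ref{glob}, and drop the term containing $\mu$, which is nonpositive. Apart from the terms containing $\na\zeta$, the derivative is at most
\[
\io\Big\{-\frac5{16}w^{\sigma-2}|\na w|^2+C(1+K)w^{\sigma-1}|\na w||\na c|-\Big(\frac2\delta-CK\Big)w^\sigma|\na c|^2\Big\}\zeta^4,
\]
with absolute constants $C$. For small $\delta$ this quadratic form is negative definite. The remaining terms are bounded by
\[
C\io\big(w^{\sigma-1}|\na w|+w^\sigma|\na c|+w^\sigma|u|\big)\zeta^3|\na\zeta|,
\]
and Young's inequality gives \eqref{sm}. For killed solutions, one first replaces $w^\sigma$ by $(w+h)^\sigma-h^\sigma$ and then lets $h\searrow0$.
\end{proof}

\subsection{Local estimates}

For $L\ge1$, $r\in(0,1]$ and a time interval $J$, we consider the condition
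\begin{equation}\label{R}
\int_JD^q\le L^qr^{2-q/2},
\end{equation}
which bounds a Reynolds number at scale $r$ by $L$. Both \eqref{lin} and \eqref{R} are invariant under the passage to $(r^2n,c,ru,rb)(rx,r^2t)$. The inequalities $\|u\|_6\le CD$ and $\|v\|_6\le C\|v\|_{W^{1,2}}$ hold on $\Om/r$ uniformly in $r\le1$. We may therefore take $r=1$ in the next two proofs.

In the first lemma the balls are widened by the factor $L$. This makes the constants independent of $L$, which will be essential. The smoothing argument is that of Nash \cite{Na}.

\begin{lem}\label{dead}
For $\tau\ge1$ there are $a_0(\tau)\ge4$ and $C(\tau)$ with the following property. Let $J=[s,s']\subset[0,\infty)$ satisfy \eqref{R} and $|J|\le\tau r^2$. Let $x_0\in\R^3$ and $B_a:=\Om\cap B(x_0,aLr)$.

(i) If $c\le\delta$ on $B_2\times J$, then for $t\in(s,s']$,
\[
\|n(\cdot,t)\|_{L^{5/4}(B_1)}\le C(\tau)(t-s)^{-3/10}\sup_J\int_{B_2}n .
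\]

(ii) Let $a\ge a_0(\tau)$, $c\le\delta$ on $B_a\times J$, and $m:=\int_{B_{a/2}}n(\cdot,s)$. Then the killed solution in $B_a$ with initial value $n(\cdot,s)1_{B_{a/2}}$ satisfies, for $t\in(s,s']$,
\[
\int_{B_a}w(\cdot,t)\ge\frac m2,\qquad\|w(\cdot,t)\|_{5/4}\le C(\tau)m(t-s)^{-3/10}.
\]
\end{lem}

\begin{proof}
(i) Take $\zeta=1$ on $B_1$ and $\zeta=0$ outside $B_2$, with $0\le\zeta\le1$ and $|\na\zeta|\le1/L$. Let $w:=n$. Since \eqref{sm} is homogeneous in $w$, we may normalize $\sup_J\int_{B_2}w=1$. For $v:=w^{5/8}\zeta^2$, H\"older's inequality gives
\[
\io w^{5/4}\zeta^2\le\|v\|_6^{6/11},\qquad\|w^{5/4}\zeta^3\|_{6/5}\le\|v\|_6^{10/11}.
\]
The last term in \eqref{sm} is thus at most $C(D/L)\|v\|_6^{10/11}$. Let $y:=\io w^{5/4}\Psi_0(c)\zeta^4$, so that $y\le2\|v\|_6^{6/11}$. By the inequalities of Sobolev and Young,
\[
y'+C^{-1}y^{11/3}\le C\big(1+(D/L)^{11/6}\big).
\]
The integral of the right side over $J$ is at most $C(\tau)$. Hence $y(t)\le C(\tau)(t-s)^{-3/8}$, which proves (i).

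(ii) Normalize $m=1$. The same argument with $\zeta\equiv1$ gives the bound for $\|w\|_{5/4}$. By \eqref{sm} it also gives
\[
\int_{s+h}^{s'}\io\big(w^{-3/4}|\na w|^2+w^{5/4}|\na c|^2\big)\le C(\tau)h^{-3/8}.
\]
We have $\io w^{3/4}\le C(aL)^{3/4}$. By Cauchy-Schwarz, the integral of $|\na w|+w|b|$ over the times in $J\cap(s+h,s+2h)$ is therefore at most $C(\tau)h^{5/16}(aL)^{3/8}$. This is summable over dyadic $h\le\tau$. Moreover, by interpolation and \eqref{R},
\[
\int_J\io w|u|\le C\int_JD\|w\|_{6/5}\le C(\tau)\int_JD(t)(t-s)^{-1/4}dt\le C(\tau)L .
\]
Test the equation of $w$ with a function that equals $1$ on $B_{a/2}$, vanishes outside $B_a$, and has gradient at most $2/(aL)$. This yields
\[
\io w(\cdot,t)\ge1-C(\tau)\big((aL)^{-5/8}+a^{-1}\big),
\]
which is at least $\frac12$ if $a_0(\tau)$ is large.
\end{proof}

The second lemma needs no smallness of $c$, but its constants depend on $L$. The methods are those of Moser \cite{Mo}; for supercritical drifts compare \cite{AD}.

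\begin{lem}\label{loc}
For $L,N\ge1$ there are $r_*>0$ and $C(L,N)$ with the following property. Let $r\le r_*$ and $x_0\in\bar\Om$, and let $J=[s,s']\subset[0,\infty)$ satisfy \eqref{R} and $|J|\le Nr^2$. Write $U_a:=\Om\cap B(x_0,ar)$.

(i) $\int_J\int_{U_N}(\mu+|\na c|^2)\le C(L,N)r^3$.

(ii) If $|J|=r^2$, then $c(x_0,s')^6\le C(L,N)r^{-5}\int_J\int_{U_1}c$.

(iii) Let $\lambda>0$ and $|U_N\cap\{n(\cdot,t)\ge\lambda\}|\ge r^3/N$ for all $t\in[s,s+r^2/2]$. Then for $t\in[s+r^2/2,s']$ and $k\ge2$,
\[
|U_N\cap\{n(\cdot,t)\le e^{-k}\lambda\}|\le C(L,N)r^3/k .
\]
\end{lem}

\begin{proof}
In this proof $C$ may depend on $L$ and $N$.

(i) Test the equation for $c$ with $(1+c)\zeta^2$, where $\zeta$ is a spatial cutoff, and use that $c$ is bounded and $\int_JD\le C$.

(ii) For $j\ge1$, $v:=c^j$ and a space-time cutoff $\zeta$ vanishing at time $s$,
\[
\sup_J\io v^2\zeta^2+\iint|\na(v\zeta)|^2\le C\iint v^2\big(|\na\zeta|^2+|\zeta_t|+|u||\na\zeta|\big).
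\]
As $\|u\|_{L^{3/2}_tL^6_x}\le C$, the right side is controlled by the squared norm of $v$ in $L^6_tL^{12/5}_x$ over the support of $\zeta$. The left side controls the squared norm of $v\zeta$ in $L^{6\chi}_tL^{12\chi/5}_x$ with $\chi=\frac{19}{18}$. Iteration with $j=\chi^i$ on shrinking cylinders gives $c(x_0,s')\le C\|c\|_{L^6(J;L^{12/5}(U_1))}$. Now use H\"older's inequality and $c\le c_\infty$.

(iii) Choose a Lipschitz cutoff $\zeta$ with $\zeta=1$ on $U_N$ and support in $U_{CN}$ such that $\omega:=\zeta^6$ admits the weighted Poincar\'e inequality
\[
\io|h-\bar h|^2\omega\le C\io|\na h|^2\omega ,
\]
where $\bar h$ is the $\omega$-mean of $h$. For small $r_*$ this is possible by flattening the boundary and taking $\zeta$ with convex superlevel sets \cite{Mo}.

Let $H(z):=\ln(\lambda/z)+z/\lambda-1$ for $z<\lambda$, and $H(z):=0$ otherwise. Then $H'^2\le H''\le z^{-2}$. For $h:=H(n)$, $y:=\io h\omega$ and $X:=\io|\na h|^2\omega$, Young's inequality gives
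\[
y'+\frac12X\le C+C\io|\na c|^2\omega+\io(h-\bar h)u\cdot\na\omega .
\]
Here we used $\io u\cdot\na\omega=0$. Since $|\na\omega|\le C\omega^{5/6}$, the last integral is at most
\[
CD\Big(\io|h-\bar h|\omega\Big)^{2/3}\Big(\io|h-\bar h|^2\omega\Big)^{1/6}\le\frac14X+CD^{6/5}y^{4/5}.
\]
By (i) and \eqref{R}, we obtain $y'+\frac14X\le\ell(t)(1+y)$ with $\int_J\ell\le C$.

For $t\in[s,s+\frac12]$, the function $h$ vanishes on a subset of $U_N$ of measure at least $1/N$, so that $y^2\le CX$. Thus $y(s+\frac12)\le C$, regardless of $y(s)$. By Gronwall's lemma, $y\le C$ on $[s+\frac12,s']$. Finally, $h\ge k/2$ wherever $n\le e^{-k}\lambda$.
\end{proof}

\subsection{Decomposing the region of low oxygen}

Fix an integer $\alpha\ge a_0(4)$, and put
\[
\tau:=8\alpha^2+4,\qquad\alpha_1:=a_0(\tau),\qquad\alpha_2:=\alpha_1+2\alpha+2,\qquad\beta:=2\alpha_2 .
\]
Let $\Lambda\ge\beta$ be a power of two, to be fixed in Lemma \ref{cover} independently of the two remaining parameters $L\ge1$ and $r_0\in(0,1]$. We take $r_0$ so small, depending on $L$, that Lemma \ref{loc} applies whenever it is used. Constants $C_L$ may depend on $L$, but not on $r_0$.

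\medskip\noindent{\bf Cubes.}\quad
We use the metric $\max\{|x-x'|/L,|t-t'|^{1/2}\}$ on $\R^4$, and denote the corresponding maximal operator by $\cM$. The functions $n$ and $\mu$ are extended by zero.

A \emph{cube of scale} $r=2^{-j}r_0$, $j\ge0$, is a set $Q=X\times I$. Here $X$ is a cube of the grid of mesh $Lr$ which meets $\Om$, with centre $x_Q$, and $I=[t_Q,t_Q+r^2)$ with $t_Q\in r^2\mathbb N_0$. Let $Q^a$ be the closed $ar$-neighbourhood of $Q$. We write $Q^\sharp:=Q^\beta$ and $Q^\flat:=Q^{\beta\Lambda}$, and $I^\flat$ for the time projection of $Q^\flat$. Finally, $d(Q)$ is the distance from $Q$ to the closed set
\[
Z:=\{c\ge\delta\}\cup(\bar\Om\times\{0\})\subset\bar\Om\times[0,\infty).
\]

\noindent{\bf The state of the fluid.}\quad
For $G\ge0$ on $\R$ let $G^*(t):=\sup_{J\ni t}(|J|^{-1}\int_JG^q)^{1/q}$. As $q<2$, we have $\|G^*\|_2\le C\|G\|_2$. Let $\kappa^{-q}:=(2\beta^2\Lambda^2+1)\Lambda^{q/2}$. We call $Q$, or $I$,
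\begin{itemize}
\item \emph{calm} if \eqref{R} holds with $J=I^\flat$;
\item \emph{quiet} if $\inf_ID^*\le\kappa Lr^{-1/2}$.
\end{itemize}
By the choice of $\kappa$,
\begin{equation}\label{quiet}
\mbox{if $I$ is quiet, every $I'$ of scale $r'\in[r,\Lambda r]$ with $I\subset(I')^\flat$ is calm.}
\end{equation}
Summing a geometric series, we see that for each $t$,
\begin{equation}\label{rare}
\sum_{I\ni t\ {\rm not\ quiet}}r^{-1/2}\le\frac{C}{\kappa L}D^*(t).
\end{equation}

\noindent{\bf Four families of cubes.}\quad
Let $\cG$ be the set of calm cubes with $d(Q)\ge2\alpha r$, and let
\[
\cW:=\{Q\in\cG:d(Q)\le\beta r\},\qquad\cT:=\{Q\in\cG:r>r_0/\Lambda\mbox{ or $Q$ is not quiet}\}.
\]
For $Q\in\cW\setminus\cT$, let $Q_0\supset Q$ be the cube of scale $R:=\Lambda r$. We say that $Q\in\cL$ if $c\ge\delta$ at some point of
\begin{equation}\label{future}
\big(\bar\Om\cap\bar B(x_{Q_0},\alpha_2LR)\big)\times[t_Q+3r^2,\,t_{Q_0}+\tau R^2].
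\end{equation}
Otherwise we call $Q$ \emph{sealed}.

If $Q\in\cW$, the distance to $Z$ lies between $\alpha r$ and $Cr$ throughout $Q^\alpha$. Hence
\begin{equation}\label{overlap}
\sum_{Q\in\cW}1_{Q^\alpha}\le C .
\end{equation}
For $Q\in\cG$ put
\[
m_Q:=\sup_{|t-t_Q|\le r^2}\int_{B(x_Q,2Lr)}n(\cdot,t).
\]
Lemma \ref{dead} shows that
\begin{align}
\|n(\cdot,t)\|_{L^{5/4}(X)}&\le Cm_Qr^{-3/5}&&\mbox{for }t\in I,\label{m1}\\
m_Q&\le2\int_{B(x_Q,\alpha Lr)}n(\cdot,t)&&\mbox{for }t\in[t_Q+r^2,t_Q+3r^2].\label{m2}
\end{align}
In particular,
\begin{equation}\label{m3}
m_Qr^2\le\iint_{Q^\alpha}n,\qquad\mbox{and}\qquad\sum_{X:\ X\times I\in\cG}m_{X\times I}\le C\quad\mbox{for each }I .
\end{equation}
For $g\ge0$ on $\R^4$ we define
\[
[g]_Q:=r^{\frac75-\frac2q}\|g\|_{L^q_tL^5_x(Q^\sharp)},\qquad\mbox{noting that }\tfrac75-\tfrac2q=\tfrac{17}{55}>0 .
\]
The positivity of this exponent allows us to eliminate the sealed cubes.

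\begin{lem}\label{cover}
If $\Lambda$ is large enough, then each $g\ge0$ in $L^q_tL^5_x$ which vanishes outside $\Om\times(0,2)$ satisfies
\[
\iint_{\{c<\delta\}}ng\le C\sum_{Q\in\cL\cup\cT}m_Q[g]_Q .
\]
\end{lem}

\begin{proof}
In this proof, $C$ is independent of $\Lambda$.

\emph{Step 1: Covering.} Since $c$ is continuous and $D$ is bounded, each point of $\Om\times(0,\infty)$ with $c<\delta$ lies in a cube of $\cG$. Let $Q$ be the largest such cube. If $Q\notin\cT$, its parent is calm by \eqref{quiet}, and so has distance less than $4\alpha r$ from $Z$. Then $d(Q)\le(4\alpha+4)r\le\beta r$, so $Q\in\cW$. By \eqref{m1} and H\"older's inequality,
\begin{equation}\label{c1}
\iint_{\{c<\delta\}}ng\le C\sum_{Q\in\cW\cup\cT}m_Q[g]_Q .
\end{equation}

\emph{Step 2: Sealed cubes form few time layers.} Let $Q_0$, of scale $R=\Lambda r$, contain sealed cubes of scale $r$. Let $Q_1$ be one with the earliest starting time, and let $\mathcal C$ be the set \eqref{future} for $Q_1$. Then $c<\delta$ on $\mathcal C$.

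Any sealed $Q\subset Q_0$ of scale $r$ lies within distance $\beta r\le R$ of a point of $Z$. This point lies spatially in $B(x_{Q_0},2LR)$, at a time at most $t_{Q_0}+2R^2$. It is not in $\mathcal C$, so its time is less than $t_{Q_1}+3r^2$. Hence
\[
t_{Q_1}\le t_Q\le t_{Q_1}+(3+\beta^2)r^2,
\]
and $t_Q$ takes at most $4+\beta^2$ values.

\emph{Step 3: Passing on the mass.} Let $t':=t_{Q_0}+(4\alpha^2+3)R^2$. Consider the sealed cubes with one given value of $t_Q$. By \eqref{m2}, the sum of their $m_Q$ is at most $C\int_{B(x_{Q_0},2LR)}n(\cdot,t_Q+3r^2)$. The cube $Q_0$ is calm by \eqref{quiet}, so Lemma \ref{dead} (ii) applies within $\mathcal C$ at scale $R$, with $a=\alpha_1$. Together with Step 2, it gives
\begin{equation}\label{c2}
\sum_{Q\subset Q_0\ {\rm sealed,\ of\ scale}\ r}m_Q\le C\int_{B(x_{Q_0},\alpha_1LR)}n(\cdot,t').
\end{equation}
Let $\mathcal N(Q_0)$ consist of the cubes $Q'$ of scale $R$ with $t_{Q'}=t'$ whose spatial part meets the ball in \eqref{c2}. We claim that $\mathcal N(Q_0)\subset\cW$.

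First, each such $Q'$ is calm by \eqref{quiet}. Next, by the choice of $\tau$ and $\alpha_2$, all points of $\bar\Om\times\R$ at distance less than $2\alpha R$ from $Q'$ lie in $\mathcal C$. So $d(Q')\ge2\alpha R$. Finally, $Q_0\subset(Q')^{\alpha_2}$ and $\beta r\le R$. For every sealed $Q$ in \eqref{c2}, this gives
\[
Q^\sharp\subset(Q')^{\alpha_2+1}\subset(Q')^\sharp .
\]
As $Q^\sharp$ meets $Z$, we get $d(Q')\le\beta R$, which proves the claim. The same inclusion shows that $[g]_Q\le\Lambda^{-17/55}[g]_{Q'}$.

The integral in \eqref{c2} is at most $\sum_{Q'\in\mathcal N(Q_0)}m_{Q'}$, and each $Q'$ belongs to at most $C$ of the sets $\mathcal N(Q_0)$. Therefore
\[
\sum_{Q\ {\rm sealed,\ of\ scale}\ r}m_Q[g]_Q\le C\Lambda^{-17/55}\sum_{Q'\in\cW\ {\rm of\ scale}\ \Lambda r}m_{Q'}[g]_{Q'} .
\]
Fix $\Lambda$ so that $C\Lambda^{-17/55}\le\frac12$. At each scale only finitely many terms are nonzero. We may thus sum over $r\ge\rho$, absorb the right side, and let $\rho\searrow0$. This gives
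\[
\sum_{\cW}m_Q[g]_Q\le2\sum_{\cL\cup\cT}m_Q[g]_Q ,
\]
and \eqref{c1} completes the proof.
\end{proof}

From now on $\Lambda$ and $\kappa$ are fixed, and $C$ may depend on them. The cubes in $\cL$ are controlled by the consumption.

\begin{lem}\label{light}
Every $Q\in\cL$ satisfies
\[
m_Qr^2\le C_L\iint_Q\Big(\cM\big(\mu^{1/2}1_{Q^\flat}\big)\Big)^2 .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{dead} (ii) with $a=\alpha$, starting at a time at which the supremum defining $m_Q$ is attained. Its mass $m$ is at least $m_Q$. For $t\in[t_Q+\frac32r^2,t_Q+2r^2]$ we have
\[
\io w\ge\frac m2,\qquad\|w\|_{5/4}\le Cmr^{-3/5}.
\]
Let $\lambda:=m/(4|B(x_Q,\alpha Lr)|)$. Then $\int_{\{w>\lambda\}}w\ge m/4$. By H\"older's inequality, $n\ge w>\lambda$ on a subset of $B(x_Q,\alpha Lr)$ of measure at least $r^3/C$.

Let $(x',t')$ be a point of \eqref{future} with $c(x',t')\ge\delta$, and let $V:=(\Om\cap B(x',r))\times[t'-r^2,t']$. Then $V\subset Q^\flat$, and $V$ lies after the time $t_Q+2r^2$. Since $Q$ is calm, Lemma \ref{loc} is available with some $N\le C_L$.

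By part (ii) and $c\le c_\infty$, we have $c\ge1/C_L$ on a subset of $V$ of measure at least $r^5/C_L$. By part (iii), with $k$ large depending on $L$, we have $n\ge e^{-k}\lambda$ on at least half of this subset. As $f$ is positive on $(0,c_\infty]$, it follows that
\[
\mu\ge\frac{m_Q}{C_Lr^3}\quad\mbox{on a subset of $Q^\flat$ of measure at least }\frac{r^5}{C_L}.
\]
Hence $(\cM(\mu^{1/2}1_{Q^\flat}))^2\ge m_Q/(C_Lr^3)$ on $Q$, and we integrate over $Q$.
\end{proof}

\subsection{The work of the buoyancy force}

We can now prove the central estimate. In its statement, all norms refer to $\Om\times(0,1)$, and $p\in(1,\frac54)$ is the exponent of Lemma \ref{glob}.

\begin{lem}\label{work}
(a) $\|n\|_p\le C(1+\cD^2)$.

(b) For each $\eta>0$ there is $C(\eta)$ such that every $g\in L^2((0,1);W_0^{1,2}(\Om))$ with $g_t\in L^p$ and $g(\cdot,0)=0$ satisfies
\[
\int_0^1\io n|g|\le\eta(1+\cD)\|\na g\|_2+\eta\|g_t\|_p+C(\eta)\|g\|_{L^q_tL^5_x}.
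\]
\end{lem}

\begin{proof}
(a) Take $L=1$ and fix $r_0$. Let $g\ge0$ be supported in $\bar\Om\times[0,1]$ with $\|g\|_{p'}=1$, and note that $p'>5$. On $\{c\ge\delta\}$ we have $n\le C\mu$, so this set contributes at most $C$ to $\iint ng$.

Since $q\le5$, we have $[g]_Q\le Cr^2\inf_Q(\cM g^5)^{1/5}$. Lemma \ref{light}, \eqref{overlap} and the maximal theorem give
\[
\sum_{\cL}m_Q[g]_Q\le C\iint\big(\cM\mu^{1/2}\big)^2\big(\cM g^5\big)^{1/5}\le C\|\mu\|_p\le C .
\]
For $\cT$ we use \eqref{m3} and $[g]_Q\le Cr^{2-5/p'}$. An interval which is not quiet satisfies $\int_I(D^*)^2\ge\kappa^2r$, so there are at most $C\cD^2/r$ such intervals of scale $r$. The scales $r>r_0/\Lambda$ contribute at most $C$. Thus
\[
\sum_{\cT}m_Q[g]_Q\le C+C\cD^2\sum_rr^{1-5/p'}\le C(1+\cD^2).
\]
Lemma \ref{cover} and duality prove (a).

(b) Replace $g$ by $|g|$, reflect it evenly across $t=1$, and extend it by zero to $\R^4$. Let $G(t):=\|\na g(\cdot,t)\|_2$. Let $g_Q$ be the mean of $g$ over $Q$, let $\hat Q$ be the parent of $Q$, and put
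\[
\Gamma(Q):=r^{-3/2}\|\na g\|_{L^2(Q^\sharp)}+r^{-3}\|g_t\|_{L^1(Q^\sharp)} .
\]
From $\|g(\cdot,t)\|_6\le CG(t)$ and H\"older's inequality,
\begin{equation}\label{g1}
[g]_Q\le CL^{1/10}r^{-1/2}\int_IG^*,\qquad|g_Q-g_{\hat Q}|\le CL^{-1/2}r^{-5/2}\int_IG^* .
\end{equation}
The mean of $g(\cdot,t)$ over $X$ differs from $g_Q$ by at most $Cr^{-3}\|g_t\|_{L^1(Q^\sharp)}$ for all times $t$ occurring in $Q^\sharp$. The spatial Poincar\'e-Sobolev inequality therefore gives
\begin{equation}\label{g2}
[g]_Q\le CL^{3/5}r^2g_Q+C_Lr^2\Gamma(Q),\qquad|g_Q-g_{\hat Q}|\le C_L\Gamma(Q).
\end{equation}

\emph{Step 1: The family $\cT$.} For the cubes which are not quiet we use \eqref{m3}, \eqref{g1} and \eqref{rare}. Only finitely many intervals of scale $r>r_0/\Lambda$ contribute. Hence
\begin{equation}\label{Tsum}
\sum_{\cT}m_Q[g]_Q\le CL^{-9/10}\int D^*G^*+C(L,r_0)\|g\|_{L^q_tL^5_x}.
\end{equation}

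\emph{Step 2: A set function.} For each cube $Q$ let
\[
\varrho(Q):=\iint_{Q\cap\{c\ge\delta\}}n+\sum_{Q'\in\cL,\ Q'\subset Q}m_{Q'}r_{Q'}^2 .
\]
By \eqref{m3}, \eqref{overlap} and conservation of mass,
\begin{equation}\label{r1}
\sum_X\varrho(X\times I)\le Cr^2\quad\mbox{for each }I,
\end{equation}
with $C$ independent of $L$. If $Q'\subset Q$, then $(Q')^\flat\subset Q^\flat$. So Lemma \ref{light}, \eqref{overlap} and the $L^2$ boundedness of $\cM$ give $\varrho(Q)\le C_L\iint_{Q^\flat}\mu$.

Put $a_Q:=\varrho(Q)/r^3$. Lemma \ref{loc} (i), and H\"older's inequality with Lemma \ref{glob}, show that
\[
a_Q\le C_L\quad\mbox{if $Q$ is quiet},\qquad\sum_{Q\ {\rm of\ scale}\ r}a_Q^pr^5\le C_Lr^{2p}.
\]
Since $p\le2\le p'$, we obtain for sums over the quiet cubes of scale $r$ that
\begin{align*}
\sum\varrho(Q)\Gamma(Q)&\le C_L\Big(r^{-2}\sum a_Q^2r^5\Big)^{1/2}\|\na g\|_2+C_L\Big(\sum a_Q^{p'}r^5\Big)^{1/p'}\|g_t\|_p\\
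&\le C_Lr^\theta\|\na g\|_2+C_Lr^{2\theta}\|g_t\|_p .
\end{align*}
Summation over the scales yields
\begin{equation}\label{r2}
\sum_{Q\ {\rm quiet}}\varrho(Q)\Gamma(Q)\le C_Lr_0^\theta\big(\|\na g\|_2+\|g_t\|_p\big).
\end{equation}

\emph{Step 3: Telescoping.} Write $g_{Q'}$, and the value of $g$ at almost every point, as a telescoping sum over the containing cubes. This gives
\[
\iint_{\{c\ge\delta\}}ng+\sum_{Q'\in\cL}m_{Q'}r_{Q'}^2g_{Q'}\le\sum_{r_Q<r_0}\varrho(Q)|g_Q-g_{\hat Q}|+\sum_{r_Q=r_0}\varrho(Q)g_Q .
\]
The last sum is at most $C(L,r_0)\|g\|_{L^q_tL^5_x}$. In the first sum on the right, the quiet cubes are controlled by \eqref{g2} and \eqref{r2}. By \eqref{r1}, \eqref{g1} and \eqref{rare}, the other cubes contribute at most $CL^{-3/2}\int D^*G^*$.

Every $Q\in\cL$ is quiet and satisfies $m_Qr^2\le\varrho(Q)$. So the term containing $\Gamma$ in the first inequality of \eqref{g2} is also controlled by \eqref{r2}. Note that $L^{3/5}L^{-3/2}=L^{-9/10}$ and $\int D^*G^*\le C\cD\|\na g\|_2$. Together with Lemma \ref{cover} and \eqref{Tsum}, we arrive at
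\[
\iint ng\le CL^{-9/10}\cD\|\na g\|_2+C_Lr_0^\theta\big(\|\na g\|_2+\|g_t\|_p\big)+C(L,r_0)\|g\|_{L^q_tL^5_x}.
\]
We choose first $L$ large and then $r_0$ small.
\end{proof}

\subsection{Closing the fluid estimate}\label{s35}

We return to the regularized solutions. From now on, constants may also depend on $\Phi$ and $u_0$, but not on $\eps$. We use the maximal regularity of the Stokes system \cite{GS}: if $v_t+Av=\mathcal PF$ on $(0,1)$ and $v(0)=0$, where $\mathcal P$ is the Helmholtz projection, then $\|v_t\|_p\le C\|F\|_p$ in $\Om\times(0,1)$.

\begin{lem}\label{fluid}
For all $\eps\in(0,1)$ and $k\in\mathbb N_0$,
\[
\sup_{[k,k+1]}\io|u_\eps|^2+\int_k^{k+1}\io\big(|\na u_\eps|^2+n_\eps^p+n_\eps|u_\eps|\big)\le C .
\]
Moreover, the family $(n_\eps u_\eps)_\eps$ is uniformly integrable on $\Om\times(k,k+1)$.
\end{lem}

\begin{proof}
We drop the index $\eps$, and let
\[
E:=\sup_{[k,k+1]}\|u\|_2^2+\int_k^{k+1}\|\na u\|_2^2,\qquad W:=\int_k^{k+1}\io n|u| .
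\]
Split $u=u^0+v$ with $u^0:=e^{-(t-k)A}u(k)$. Agmon's inequality gives
\begin{equation}\label{u0}
\|u^0(t)\|_\infty\le C(t-k)^{-3/4}E^{1/2}.
\end{equation}
In the space-time norms of $\Om\times(k,k+1)$, we have $\|\na v\|_2+\|v\|_{L^q_tL^5_x}\le CE^{1/2}$. As $Y_\eps$ is a contraction on $L^2_\sigma$ and on $W^{1,2}_{0,\sigma}$,
\[
\|(Y_\eps u\cdot\na)u\|_{5/4}\le\|Y_\eps u\|_{10/3}\|\na u\|_2\le CE .
\]
Since $p<\frac54$, maximal regularity and Lemma \ref{work} (a) give $\|v_t\|_p\le C(1+E)$. We apply Lemma \ref{work} (b) to $|v|$, and estimate $\iint n|u^0|$ by \eqref{u0} and the mass. By Young's inequality we obtain
\begin{equation}\label{W}
W\le\eta E+C(\eta)\qquad\mbox{for every }\eta>0 .
\end{equation}
By \eqref{eid}, $E\le2\|u(k)\|_2^2+CW$. For small $\eta$ it follows that $E\le C(1+\|u(k)\|_2^2)$.

Let $\lambda_1>0$ be the first eigenvalue of $A$. Then \eqref{eid} and \eqref{W} also give
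\[
\|u(k+1)\|_2^2\le e^{-2\lambda_1}\|u(k)\|_2^2+CW\le\big(e^{-2\lambda_1}+C\eta\big)\|u(k)\|_2^2+C(\eta).
\]
For small $\eta$ the factor on the right is less than one. Hence $\|u(k)\|_2$ is bounded uniformly in $k$ and $\eps$, and so are $E$, $W$ and $\|n\|_p$.

For uniform integrability, let $j\ge1$ and $g_j:=(|v|-j)_+$. The norms $\|\na g_j\|_2$ and $\|\partial_tg_j\|_p$ are bounded, while $\|g_j\|_1\le C/j$. Interpolation between $L^1$ and $L^2_tL^6_x$ gives $\|g_j\|_{L^q_tL^5_x}\to0$. By Lemma \ref{work} (b), $\iint ng_j\to0$ as $j\to\infty$, uniformly in $\eps$.

For measurable $V\subset\Om\times(k,k+1)$ and $h\in(0,1)$, \eqref{u0} gives
\[
\iint_Vn|u|\le Ch^{1/4}+\iint ng_j+\big(Ch^{-3/4}+j\big)\|n\|_p|V|^{1/p'} .
\]
We choose $h$ small, $j$ large, and then $|V|$ small.
\end{proof}

\section{Passing to the limit. Proof of Theorems \ref{T1} and \ref{T2}}\label{s4}

With Lemma \ref{fluid} at hand, the limit procedure follows \cite{W15,W16}.

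\begin{proof}[Proof of Theorem \ref{T1}]
Let $T>0$. By Lemmas \ref{glob} and \ref{fluid}, the functions $\ln(1+n_\eps)$, $c_\eps$ and $u_\eps$ are bounded in $L^2((0,T);W^{1,2}(\Om))$. By the equations, the time derivatives of the first two are bounded in $L^1((0,T);(W^{3,2}(\Om))^*)$. That of $u_\eps$ is bounded in $L^p((0,T);(W_0^{3,2}\cap L^2_\sigma)^*)$.

The Aubin-Lions lemma \cite{Si} provides a sequence $\eps\searrow0$ along which $(n_\eps,c_\eps,u_\eps)\to(n,c,u)$ a.e. Along it, for every $T$, the gradients of $\ln(1+n_\eps)$, $c_\eps$ and $u_\eps$ converge weakly in $L^2(\Om\times(0,T))$. Also, $u_\eps(t)\rightharpoonup u(t)$ in $L^2(\Om)$ for every $t$, strongly for a.e.\ $t$, and $u$ is weakly continuous. By Lemma \ref{fluid} and Vitali's theorem,
\[
n_\eps\to n,\quad n_\eps f(c_\eps)\to nf(c),\quad n_\eps u_\eps\to nu\quad\mbox{in }L^1(\Om\times(0,T)).
\]
Moreover, $u_\eps\to u$ and $Y_\eps u_\eps\to u$ in $L^2(\Om\times(0,T))$.

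This gives conservation of mass, \eqref{w2}, \eqref{w3} and the bounds of the theorem. Integrating \eqref{eid} and using weak lower semicontinuity, we obtain \eqref{energy}.

The limit $c$ is bounded, lies in $L^2_tW^{1,2}_x$, and has $c_t\in L^2_t(W^{1,2}_x)^*+L^1$. Testing \eqref{w2} with time averages of $c$, as in \cite{W15}, and using $\io cu\cdot\na c=0$, we find for a.e.\ $T$ that
\[
\int_0^T\io|\na c|^2=\frac12\io c_0^2-\frac12\io c^2(\cdot,T)-\int_0^T\io nf(c)c .
\]
The same identity holds for $c_\eps$, and its right side converges for a.e.\ $T$. Therefore $\na c_\eps\to\na c$ strongly in $L^2(\Om\times(0,T))$, and hence $S_\eps\na c_\eps\to S\na c$ in the same space.

Finally, let $\Theta$ be admissible. The regularized solutions satisfy \eqref{w1} with equality. The coefficients $(1+n_\eps)\Theta'(n_\eps)$ and $(1+n_\eps)^2\Theta''(n_\eps)$ converge boundedly a.e., and $\Theta(n_\eps)\to\Theta(n)$ in $L^2$. So all terms converge, except possibly
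\[
-\iint\Theta''(n_\eps)|\na n_\eps|^2\phi=\iint\Big|\sqrt{-\Theta''(n_\eps)\phi}\,(1+n_\eps)\na\ln(1+n_\eps)\Big|^2 .
\]
This term is weakly lower semicontinuous, which proves \eqref{w1}.
\end{proof}

Since the bounds of Lemma \ref{fluid} are uniform in time, the oxygen is eventually used up.

\begin{proof}[Proof of Theorem \ref{T2}]
We work with the regularized solutions and drop the index $\eps$. All bounds and limits below are uniform in $\eps$.

\emph{Step 1: Decay of $c$.} The spatial mean $\bar c(t)$ is nonincreasing. Given $N\in\mathbb N$, Lemma \ref{glob} provides $k<N$ with $\int_k^{k+1}\io(\mu+|\na c|^2)\le C/N$. By Lemma \ref{fluid}, Poincar\'e's inequality and the boundedness of $c$,
\[
M\int_k^{k+1}f(\bar c)\le\int_k^{k+1}\io\mu+\|n\|_p\|f(c)-f(\bar c)\|_{p'}\le CN^{-1/p'}.
\]
Thus $\min_{[\bar c(N),c_\infty]}f\le CN^{-1/p'}$. As $f>0$ on $(0,c_\infty]$, it follows that $\bar c(N)\to0$.

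By Lemma \ref{fluid}, condition \eqref{R} holds for all intervals of length $r^2\le1$ with one fixed $L$, because
\[
\int_JD^q\le C|J|^{1-q/2}=Cr^{2-q}
\]
and we may first fix $r$ and then $L$. Lemma \ref{loc} (ii), whose proof imposes no further restriction on $r\le1$, gives $\|c(\cdot,t)\|_\infty\to0$.

\emph{Step 2: Convergence of $n$ and $u$.} Choose $T_1$ with $c\le\delta$ for $t\ge T_1$. By \eqref{sm} with $\sigma=2$ and $\zeta\equiv1$, the function $y:=\io n^2\Psi_0(c)$ satisfies
\[
y'+C^{-1}\io\big(|\na n|^2+n^2|\na c|^2\big)\le0\qquad\mbox{for }t>T_1 .
\]
Nash's inequality gives $y'+C^{-1}y^{5/3}\le C$. Hence $y(T_1+1)\le C$, and
\begin{equation}\label{late}
\int_{T_1+1}^\infty\io\big(|\na n|^2+n^2|\na c|^2\big)\le C .
\end{equation}
For $t\ge2(T_1+1)$ there is thus $s\in(t/2,t)$ with $\|n(s)-\bar n\|_2^2\le C/t$. Since $y$ is nonincreasing,
\[
\|n(t)-\bar n\|_2^2\le y(s)-\bar n^2|\Om|\le C/t+C\|c(t/2)\|_\infty^2\to0 .
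\]
In \eqref{eid} we may replace $n$ by $n-\bar n$, so that
\[
\frac d{dt}\|u\|_2^2+\|\na u\|_2^2\le C\|n-\bar n\|_2^2 .
\]
Consequently $\|u(t)\|_2\to0$ and $\int_t^{t+1}\|\na u\|_2^2\to0$.

\emph{Step 3: Boundedness.} This is a standard bootstrap, compare \cite{W17}. Testing the fluid equation with $Au$ shows that $z:=\|\na u\|_2^2$ satisfies $z'\le Cz^3+C\|n-\bar n\|_2^2$. By Step 2, $z(t)\to0$.

We have $\|(Y_\eps u\cdot\na)u\|_2\le Cz^{1/2}\|A^{4/5}u\|_2$, and $n$ is bounded in $L^2$. The smoothing estimates of the Stokes semigroup therefore bound $\|A^{4/5}u\|_2$, and hence $\|u\|_\infty$, for large $t$. Those of the Neumann heat semigroup then bound $\|\na c\|_4$. The total drift $u+S_\eps\na c$ is now bounded in $L^4(\Om)$. As $4>3$, the same estimates bound $\|n\|_\infty$ for $t$ larger than some $T_*$.

All these properties pass to the limit $\eps\searrow0$. By \eqref{late}, the boundedness of $n_\eps$ and the strong convergence of $S_\eps\na c_\eps$, so does the ordinary weak formulation of the first equation on $(T_*,\infty)$.
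\end{proof}

\end{document}
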